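\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Controllability of Sobolev-Galpern equations by cut-offs]{An elementary approach to the controllability of some equations of Sobolev-Galpern type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chaves-Silva and Souza proved that, in any dimension, the Barenblatt-Zheltov-Kochina equation and the linear Benjamin-Bona-Mahony equation are not null controllable from a fixed subdomain, and that they become so when the control region moves suitably. We give short direct proofs of both facts. The moving control is obtained by cutting off finitely many uncontrolled solutions. The proof needs no Carleman inequality, unique continuation or duality, and it uses only one of the five original geometric hypotheses.
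\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $T>0$ and $\Om$ is a bounded domain of $\R^N$, $N\ge1$, with $C^2$ boundary. We write $Q=\Om\times(0,T)$, $\Sigma=\partial\Om\times(0,T)$ and $D=H^2(\Om)\cap H^1_0(\Om)$. For a measurable set $\cO\subset\Om\times[0,T]$ with indicator function $\one_\cO$, we study the systems
\begin{equation}\label{eq:BZK}
\left|
\begin{array}{lcl}
y_t-\Delta y_t-\Delta y=v\one_\cO&\mbox{in}&Q,\\[1mm]
y=0&\mbox{on}&\Sigma,\\[1mm]
y(\cdot,0)=y_0&\mbox{in}&\Om
\end{array}
\right.
\end{equation}
and
\begin{equation}\label{eq:BBM}
\left|
\begin{array}{lcl}
y_t-\Delta y_t+\diver(A(x,t)y)=v\one_\cO&\mbox{in}&Q,\\[1mm]
y=0&\mbox{on}&\Sigma,\\[1mm]
y(\cdot,0)=y_0&\mbox{in}&\Om.
\end{array}
\right.
\end{equation}
We assume only that $A\in L^\infty(Q)^N$ and $\diver A\in L^\infty(Q)$. Both systems are linear ordinary differential equations in $D$, so each $y_0\in D$ and $v\in L^2(\cO)$ determine a unique solution $y\in H^1(0,T;D)$ (Appendix \ref{app}). The question is that of \emph{null controllability}:
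\begin{quote}\it
can every $y_0\in D$ be brought to $y(\cdot,T)=0$ by some $v\in L^2(\cO)$?
\end{quote}

System \eqref{eq:BZK} is the Barenblatt-Zheltov-Kochina model of filtration in fissured media \cite{BZK}, and \eqref{eq:BBM} is a linear, multidimensional form of the Benjamin-Bona-Mahony model of long waves \cite{BBM}. In one dimension, Micu \cite{Micu} showed that a fixed localized control cannot bring the linearized Benjamin-Bona-Mahony equation to rest. On the circle, positive results with moving controls were obtained by Rosier and Zhang \cite{RZ} for the Benjamin-Bona-Mahony equation and by Tao, Gao and Yao \cite{TGY} for \eqref{eq:BZK}; see also \cite{CGN}. The problem in arbitrary dimension was treated by Chaves-Silva and Souza \cite{CSS}. The four theorems below are theirs, stated here under weaker hypotheses. Our contribution is the proofs.

The first two concern controls with a fixed support.

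\begin{theorem}\label{thm:negBZK}
Let $\om\subset\Om$ be measurable with $|\Om\setminus\om|>0$, and let $\cO=\om\times(0,T)$. There is $y_0\in D$ such that, for every $v\in L^2(\cO)$, the solution of \eqref{eq:BZK} satisfies $y(\cdot,T)\ne0$.
\end{theorem}

\begin{theorem}\label{thm:negBBM}
Let $\om\subset\Om$ be measurable with $|\Om\setminus\om|>0$, and let $\cO=\om\times(0,T)$. There is $y_0\in D$ such that, for every $v\in L^2(\cO)$, the solution of \eqref{eq:BBM} satisfies $y(\cdot,T)\ne0$.
\end{theorem}

In \cite{CSS}, $\om$ is a proper open subset of $\Om$, and the proofs build Gaussian beams at a point of $\Om\setminus\overline\om$. The existence of such a point implies $|\Om\setminus\om|>0$. This last condition cannot be weakened: if $|\Om\setminus\om|=0$, then $y=(1-t/T)y_0$ is a controlled trajectory. We replace the beams by one integration in time, which shows that a singularity of $y_0-\Delta y_0$ outside $\om$ cannot be removed. The persistence of singularities is a known feature of these equations; see for example the introduction of \cite{CGN}.

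We turn to moving controls. Given $F\in C([0,T];W^{2,\infty}(\R^N;\R^N))$, let $X$ be its flow:
\[
\partial_tX(x,t,s)=F(X(x,t,s),t),\qquad X(x,s,s)=x.
\]
We use only that $X$ is continuous and that $X(\cdot,0,t)$ is the inverse of $X(\cdot,t,0)$.

\begin{assumption}\label{ass}
The set $\om_0\subset\R^N$ is bounded and open, and no curve escapes it:
\begin{equation}\label{eq:cross}
\forall\gamma\in C([0,T];\Om),\ \exists t\in[0,T],\qquad\gamma(t)\in X(\om_0,t,0).
\end{equation}
\end{assumption}

Condition \eqref{eq:cross} is the last of the five conditions in \cite[Assumption 1.3]{CSS}, which go back to Chaves-Silva, Rosier and Zuazua \cite{CSRZ}. The other four ask that the moving set carry a smooth curve inside $\Om$, that it cover $\overline\Om$, and that its complement have one or two components on prescribed time intervals. We do not need them.

\begin{definition}
The moving control region generated by an open set $\om\subset\R^N$ is
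\[
\cO_\om=\{(x,t)\in\Om\times[0,T]:\ x\in X(\om,t,0)\}.
\]
\end{definition}

\begin{theorem}\label{thm:posBZK}
Let Assumption \ref{ass} hold, let $\om\subset\R^N$ be open with $\overline\om_0\subset\om$, and let $\cO=\cO_\om$. For every $y_0\in D$ there is $v\in L^2(\cO_\om)$ such that the solution of \eqref{eq:BZK} satisfies $y(\cdot,T)=0$.
\end{theorem}

\begin{theorem}\label{thm:posBBM}
Let Assumption \ref{ass} hold, let $\om\subset\R^N$ be open with $\overline\om_0\subset\om$, and let $\cO=\cO_\om$. For every $y_0\in D$ there is $v\in L^2(\cO_\om)$ such that the solution of \eqref{eq:BBM} satisfies $y(\cdot,T)=0$.
\end{theorem}

These contain \cite[Theorems 1.5 and 1.6]{CSS}. (The latter is printed with a reference to the first equation, but is proved there for the second.) Smooth weights in place of $\one_\cO$, as in \cite{CSS}, are covered by Remark \ref{rem:chi}.

The only earlier proof of these results known to us is the one in \cite{CSS}. It combines the weight function of \cite{CSRZ} with a Carleman inequality for an ordinary differential equation, two elliptic Carleman inequalities, and duality. The idea of our proof can be seen in an example. Suppose that $\Om\subset\{0<x_1<L\}$ and that the control acts on the slab $|x_1-ct|<\varepsilon$, where $cT\ge L+\varepsilon$. Let $w$ be the uncontrolled solution starting from $y_0$, and take $h\in C^\infty(\R)$ equal to $0$ on $(-\infty,-\varepsilon]$ and to $1$ on $[0,\infty)$. Then
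\[
y(x,t)=h(x_1-ct)\,w(x,t)
\]
starts from $y_0$, vanishes at time $T$, and solves the homogeneous equation outside the slab. It is therefore a controlled trajectory. For a general motion, a part of $\Om$ that has been cleared may later be reconnected to a part that has not. We handle this by restarting the construction at finitely many times.

Gluing solutions with a cut-off that varies only in the control region is a classical device. It is used for parabolic systems by Gonz\'alez-Burgos and P\'erez-Garc\'ia \cite{GP}, and across a fixed separating region by Duprez and Koenig \cite[Section 5]{DK}. In \cite[Section 3]{CSRZ}, a cut-off splits a moving configuration into pieces to which Carleman inequalities apply. The sets $R_k$ in Section \ref{sec:pos} are the ``contaminated sets'' familiar from pursuit-evasion problems \cite{Parsons,AC}. What we add is that, under \eqref{eq:cross}, cutting off \emph{uncontrolled} solutions along these sets already solves the problem, with no prior controllability result.

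\section{Negative Controllability Results}\label{sec:neg}

Let $E=\Om\setminus\om$, and fix $p\in(2,\infty)$ such that $H^1(\Om)$ embeds in $L^p(\Om)$. Choose disjoint measurable sets $E_j\subset E$ with $|E_j|=2^{-j}|E|$, $j\ge1$, and put
\[
z_0=\sum_{j\ge1}|E_j|^{-1/p}\one_{E_j}.
\]
Then $z_0\in L^2(\Om)$ and $z_0\notin L^p(E)$. Since $I-\Delta:D\to L^2(\Om)$ is an isomorphism, we may take $y_0=(I-\Delta)^{-1}z_0\in D$. This datum serves for both equations.

Suppose that some control gives $y(\cdot,T)=0$. Then $z=y-\Delta y\in H^1(0,T;L^2(\Om))$ satisfies $z(\cdot,0)=z_0$ and $z(\cdot,T)=0$. Moreover, $y$ and $\nabla y$ are continuous in time with values in $L^p(\Om)$, because $y\in C([0,T];D)$.

\subsection{Barenblatt-Zheltov-Kochina with fixed controls}

\begin{proof}[Proof of Theorem \ref{thm:negBZK}]
On $E\times(0,T)$, equation \eqref{eq:BZK} reads $z_t+z=y$. Hence
\[
z_0=-\int_0^Te^t\,y(\cdot,t)\,dt\qquad\text{a.e. in }E.
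\]
The right-hand side lies in $L^p(E)$, a contradiction.
\end{proof}

\subsection{Benjamin-Bona-Mahony with fixed controls}

\begin{proof}[Proof of Theorem \ref{thm:negBBM}]
On $E\times(0,T)$, equation \eqref{eq:BBM} reads $z_t=-\diver(Ay)$. Hence
\[
z_0=\int_0^T\big(A\cdot\nabla y+y\diver A\big)(\cdot,t)\,dt\qquad\text{a.e. in }E.
\]
Again the right-hand side lies in $L^p(E)$, a contradiction.
\end{proof}

\section{Positive Controllability Results}\label{sec:pos}

In this section Assumption \ref{ass} holds and $\om$ is an open set containing $\overline\om_0$. We first construct the cut-offs, and then the control.

\subsection{Cut-off functions adapted to the motion}

\begin{lemma}\label{lem:cut}
There are times $0=t_0<\dots<t_n=T$, open sets $V_1,\dots,V_n\subset\Om$, and functions $\theta_0,\dots,\theta_n\in C^\infty(\Om)\cap W^{2,\infty}(\Om)$ with $\theta_0\equiv1$ and $\theta_n\equiv0$, such that for $1\le k\le n$ and $I_k=[t_{k-1},t_k]$:
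\begin{itemize}
\item[(i)] $(\Om\setminus V_k)\times I_k\subset\cO_\om$;
\item[(ii)] on each ball $B\subset V_k$, either $\theta_k\equiv1$, or $\theta_k\equiv\theta_{k-1}\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
The compact set $\mathcal K=\{(X(x,t,0),t):x\in\overline\om_0,\ t\in[0,T]\}$ is contained in
\[
\mathcal W=\{(x,t)\in\R^N\times[0,T]:\ X(x,0,t)\in\om\},
\]
which is open in $\R^N\times[0,T]$. So there is $\delta>0$ such that $\mathcal W$ contains every point of $\R^N\times[0,T]$ within distance $2\delta$ of $\mathcal K$. Take a partition of $[0,T]$ with steps at most $\delta$, and set
\[
K_k=\bigcup_{t\in I_k}X(\overline\om_0,t,0),\qquad V_k=\{x\in\Om:\ \dist(x,K_k)>\delta\}.
\]
Each $K_k$ is compact. Every point of $(\Om\setminus V_k)\times I_k$ is within distance $2\delta$ of $\mathcal K$, which gives (i).

Let $R_0=\Om$ and, for $k\ge1$, let
\[
R_k=\text{the union of the connected components of }\Om\setminus K_k\text{ that meet }R_{k-1}.
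\]
We claim that $R_n=\emptyset$. Otherwise pick $x_n\in R_n$ and, for $k=n,\dots,1$ in turn, pick $x_{k-1}\in R_{k-1}$ in the same component of $\Om\setminus K_k$ as $x_k$. This component is open and connected, so it contains a path from $x_{k-1}$ to $x_k$, which we parametrize by $I_k$. Together these paths form a curve $\gamma\in C([0,T];\Om)$ with $\gamma(t)\notin K_k$ for $t\in I_k$. This contradicts \eqref{eq:cross}.

Choose $\rho_k\in C^\infty(\R^N)$ equal to $0$ near $K_k$ and to $1$ where $\dist(\cdot,K_k)\ge\delta$. On $\Om$, define
\[
\theta_0=1,\qquad\theta_k=\rho_k\one_{R_k}\quad(1\le k\le n).
\]
Then $\theta_n\equiv0$. The function $\one_{R_k}$ is locally constant on $\Om\setminus K_k$, and $\rho_k$ vanishes near $K_k$. Hence $\theta_k$ is smooth in $\Om$, and its derivatives $\partial^\alpha\theta_k=\one_{R_k}\partial^\alpha\rho_k$ are bounded.

Finally, a ball $B\subset V_k$ lies in a single component of $\Om\setminus K_k$. If that component meets $R_{k-1}$, then $B\subset R_k$ and $\theta_k=\rho_k=1$ on $B$. If it does not, then $B$ is disjoint from both $R_k$ and $R_{k-1}$, so $\theta_k=\theta_{k-1}=0$ on $B$. This proves (ii).
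\end{proof}

\subsection{Barenblatt-Zheltov-Kochina and Benjamin-Bona-Mahony with moving controls}

We treat the two equations together by writing their left-hand sides as
\begin{equation}\label{eq:P}
Py=(I-\Delta)y_t+M(t)y,\qquad\text{with}\quad M(t)y=-\Delta y\quad\text{or}\quad M(t)y=A\cdot\nabla y+y\diver A.
\end{equation}
Theorems \ref{thm:posBZK} and \ref{thm:posBBM} follow from the next proposition: take $v=Py|_{\cO_\om}$ and use the uniqueness of solutions.

\begin{proposition}\label{prop:main}
There is a bounded linear map $y_0\mapsto y$ from $D$ to $H^1(0,T;D)$ such that
\[
y(\cdot,0)=y_0,\qquad y(\cdot,T)=0,\qquad Py\in L^2(Q),\qquad Py=0\ \text{ a.e. in }Q\setminus\cO_\om.
\]
\end{proposition}

\begin{proof}
Take $t_k$, $V_k$ and $\theta_k$ from Lemma \ref{lem:cut}. By the Leibniz rule, multiplication by $\theta_k$ is bounded on $H^1(\Om)$ and on $H^2(\Om)$. It maps $C_c^\infty(\Om)$ into itself, so it is also bounded on $D$.

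Put $u_0=y_0$. For $k=1,\dots,n$, let $w_k\in H^1(I_k;D)$ be the solution of
\[
Pw_k=0\quad\text{in }\Om\times I_k,\qquad w_k(\cdot,t_{k-1})=u_{k-1},
\]
and put $u_k=\theta_k\,w_k(\cdot,t_k)\in D$. For $0\le k\le n$, the function $u_k$ vanishes wherever $\theta_k$ does; in particular $u_n=0$. Define
\begin{equation}\label{eq:formula}
y(\cdot,t)=\theta_k\,w_k(\cdot,t)+\frac{t_k-t}{t_k-t_{k-1}}\,(1-\theta_k)\,u_{k-1},\qquad t\in I_k.
\end{equation}
The right-hand side equals $u_{k-1}$ at $t=t_{k-1}$ and $u_k$ at $t=t_k$. Hence the pieces match, $y\in H^1(0,T;D)$, $y(\cdot,0)=y_0$ and $y(\cdot,T)=0$. It follows that $Py\in L^2(Q)$. Each step of the construction is linear and bounded, so the map $y_0\mapsto y$ is too.

Let $B\subset V_k$ be a ball, and apply (ii). If $\theta_k\equiv1$ on $B$, then $y=w_k$ on $B\times I_k$. If $\theta_k\equiv\theta_{k-1}\equiv0$ on $B$, then $u_{k-1}=0$ on $B$, so $y=0$ on $B\times I_k$. Since $P$ is a differential operator, in both cases $Py=0$ on $B\times I_k$. Thus $Py=0$ a.e. in $V_k\times I_k$ for every $k$. By (i), these sets cover $Q\setminus\cO_\om$.
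\end{proof}

\begin{remark}\label{rem:chi}
In \cite{CSS} the source term is written $v\chi_\cO$, with a smooth weight $\chi_\cO$ supported in $\overline\cO$. For the negative results, apply Theorems \ref{thm:negBZK} and \ref{thm:negBBM} with $\overline\om\cap\Om$ in place of $\om$. For the positive results some nondegeneracy of the weight is of course implicit. It is enough that $|\chi_\cO|\ge c>0$ on $\cO_{\om_1}$ for some open set $\om_1$ with $\overline\om_0\subset\om_1\subset\om$. Indeed, apply Proposition \ref{prop:main} with $\om_1$, and take $v=Py/\chi_\cO$ on $\cO_{\om_1}$ and $v=0$ elsewhere.
\end{remark}

\begin{remark}
The observability inequalities of \cite[Section 3]{CSS} follow as a consequence. Let $L(t)=M(t)(I-\Delta)^{-1}$, a bounded operator on $L^2(\Om)$, and let $\psi\in H^1(0,T;L^2(\Om))$ solve $-\psi_t+L(t)^*\psi=0$. Apply Proposition \ref{prop:main} to $y_0=(I-\Delta)^{-1}\psi(\cdot,0)$. Then $z=(I-\Delta)y$ satisfies $z_t+L(t)z=Py$, so
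\[
\|\psi(\cdot,0)\|_{L^2(\Om)}^2=-\iint_{\cO_\om}(Py)\,\psi\,dx\,dt\le C\|\psi(\cdot,0)\|_{L^2(\Om)}\|\psi\|_{L^2(\cO_\om)}.
\]
The weighted Carleman inequalities that serve as tools in \cite{CSS} are bypassed, not reproved.
\end{remark}

\begin{remark}
We do not claim that \eqref{eq:cross} is necessary. Its analogue fails for a short interval travelling around the circle, the setting of \cite{RZ,TGY,CGN}, because a curve can stay ahead of the interval. Those results are not consequences of our argument.
\end{remark}

\appendix

\section{Well-posedness}\label{app}

For completeness we recall the standard argument. Let $P$ be as in \eqref{eq:P}, $J=[s,s']\subset[0,T]$, $u\in D$ and $f\in L^2(\Om\times J)$. By elliptic regularity, $I-\Delta:D\to L^2(\Om)$ is an isomorphism. The operators $(I-\Delta)^{-1}M(t)$ on $D$ are strongly measurable in $t$, and their norms are bounded by a constant $m$ for a.e.\ $t$. The problem $Py=f$, $y(s)=u$ is equivalent to $y=\Phi(y)$, where
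\[
\Phi(y)(t)=u+\int_s^t(I-\Delta)^{-1}\big(f(\tau)-M(\tau)y(\tau)\big)\,d\tau.
\]
On $C(J;D)$, the $j$-th iterate of $\Phi$ has Lipschitz constant at most $(mT)^j/j!$, so $\Phi$ has a unique fixed point $y$. The integrand belongs to $L^2(J;D)$, hence $y\in H^1(J;D)$. Gronwall's lemma then gives
\[
\|y\|_{H^1(J;D)}\le C\big(\|u\|_D+\|f\|_{L^2(\Om\times J)}\big).
\]

\begin{thebibliography}{99}

\bibitem{AC} H. Adams and G. Carlsson, \emph{Evasion paths in mobile sensor networks}, Int. J. Robot. Res. 34 (2015), 90--104.

\bibitem{BZK} G. I. Barenblatt, Iu. P. Zheltov and I. N. Kochina, \emph{Basic concepts in the theory of seepage of homogeneous liquids in fissured rocks}, J. Appl. Math. Mech. 24 (1960), 1286--1303.

\bibitem{BBM} T. B. Benjamin, J. L. Bona and J. J. Mahony, \emph{Model equations for long waves in nonlinear dispersive systems}, Philos. Trans. Roy. Soc. London Ser. A 272 (1972), 47--78.

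\bibitem{CGN} R. de A. Capistrano-Filho, V. H. Gonzalez Martinez and A. C. do Nascimento, \emph{Unique continuation for the periodic Benjamin-Bona-Mahony equation}, arXiv:2609.36204 (2026).

\bibitem{CSRZ} F. W. Chaves-Silva, L. Rosier and E. Zuazua, \emph{Null controllability of a system of viscoelasticity with a moving control}, J. Math. Pures Appl. 101 (2014), 198--222.

\bibitem{CSS} F. W. Chaves-Silva and D. A. Souza, \emph{On the controllability of some equations of Sobolev-Galpern type}, arXiv:1807.04695 (2018).

\bibitem{DK} M. Duprez and A. Koenig, \emph{Control of the Grushin equation: non-rectangular control region and minimal time}, arXiv:1807.01241 (2018).

\bibitem{GP} M. Gonz\'alez-Burgos and R. P\'erez-Garc\'ia, \emph{Controllability of some coupled parabolic systems by one control force}, C. R. Math. Acad. Sci. Paris 340 (2005), 125--130.

\bibitem{Micu} S. Micu, \emph{On the controllability of the linearized Benjamin-Bona-Mahony equation}, SIAM J. Control Optim. 39 (2001), 1677--1696.

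\bibitem{Parsons} T. D. Parsons, \emph{Pursuit-evasion in a graph}, in Theory and Applications of Graphs, Lecture Notes in Math. 642, Springer, 1978, 426--441.

\bibitem{RZ} L. Rosier and B.-Y. Zhang, \emph{Unique continuation property and control for the Benjamin-Bona-Mahony equation on the torus}, arXiv:1202.2667 (2012).

\bibitem{TGY} Q. Tao, H. Gao and Z. Yao, \emph{Null controllability of a pseudo-parabolic equation with moving control}, J. Math. Anal. Appl. 418 (2014), 998--1005.

\end{thebibliography}

\end{document}
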